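\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\newcommand*{\HH}{\mathbb H}
\newcommand*{\Hi}{\mathcal H}
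\newcommand*{\K}{\mathcal K}
\newcommand*{\Q}{\mathcal Q}
\newcommand*{\g}{\mathfrak g}
\newcommand*{\red}{\mathrm{red}}
\newcommand*{\Sp}{\mathrm{Sp}}
\newcommand*{\SL}{\mathrm{SL}}
\newcommand*{\Cl}[1]{C^*_{\ell^{#1}}}

\begin{document}

\title[$K$-theory of exotic $C^*$-algebras of lattices]{Isolated representations and the $K$-theory of exotic $C^*$-algebras of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\ell^p$-group $C^*$-algebras of a $K$-amenable group all have the same $K$-theory. Buss, Echterhoff and Willett suggested that this should fail, already for finite $p$, for hyperbolic groups with property (T) and for lattices in simple Lie groups of higher rank. We show that it does fail for groups of both kinds. If $\Gamma$ is a cocompact lattice in $\Sp(n,1)$ with $n\geq3$, or in $\SL_3(\HH)$, then $K_0(\Cl p(\Gamma))$ has infinite rank for all $p$ above an explicit finite bound, whereas $K_0(C^*_\red(\Gamma))$ is finitely generated. The new classes are obtained from isolated representations of the ambient group by means of Green's imprimitivity bimodule. To detect them we prove that every irreducible unitary representation of a simple Lie group of real rank one, or with restricted root system $A_2$, is tempered modulo compact operators on every discrete subgroup.
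\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a discrete group and let $2\leq p\leq\infty$. A unitary representation of $\Gamma$ is called an \emph{$\ell^p$-representation} if the matrix coefficients of the vectors in some dense subspace lie in $\ell^p(\Gamma)$. Brown and Guentner \cite{BG} introduced the completion $\Cl p(\Gamma)$ of the group ring with respect to all such representations. For $q<p$ there are canonical surjections
\[
C^*(\Gamma)=\Cl\infty(\Gamma)\to\Cl p(\Gamma)\to\Cl q(\Gamma)\to\Cl2(\Gamma)=C^*_\red(\Gamma),
\]
and Okayasu \cite{Oka} showed that different exponents give different completions of a non-abelian free group. Nevertheless, Buss, Echterhoff and Willett proved in \cite[Theorem 6.6]{BEW} that all these maps induce isomorphisms on $K$-theory if $\Gamma$ is countable and $K$-amenable. For an infinite group with property (T), the Kazhdan projection shows that $p=\infty$ behaves differently. But this projection vanishes in $\Cl p(\Gamma)$ for every finite $p$, so it gives no information about these algebras.

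More is known for connected groups. It is observed in \cite[Example 7.4]{BEW} that, by a computation of Prudhon \cite{Pru}, the $K$-theory of the $L^p$-completions of $\Sp(n,1)$, $n\geq3$, does depend on $p<\infty$; see also the work of Pierrot \cite{Pie}. These computations rest on a detailed knowledge of the unitary dual. In \cite[\S7]{BEW} it is suggested that the same should happen for discrete hyperbolic groups with property (T) and for lattices in simple Lie groups of higher rank, and it is pointed out that a proof seems to need new ideas. We are not aware of any example of either kind in the literature. The usual ways of detecting $K$-theory classes are not available here: finite-dimensional representations of these groups do not extend to $\Cl p(\Gamma)$ for $p<\infty$, and the canonical trace factors through $C^*_\red(\Gamma)$.

In this paper we give examples of both kinds. Let $\Gamma$ be any cocompact lattice in a Lie group $G$, and let $(G,\kappa)$ be one of the pairs
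\[
\Big(\Sp(n,1),\tfrac{2n+1}{j}\Big)\ \ (1\leq j\leq n-2),\quad
\big(F_{4(-20)},\tfrac{11}3\big),\quad \big(\SL_3(\HH),4\big),\quad \big(E_{6(-26)},4\big).
\]
In the first two cases $\Gamma$ is hyperbolic with property (T), and in the last two $G$ is simple of real rank two. Our main result (Theorem~\ref{thm-main}) says that
\[
\ker\big(K_0(\Cl p(\Gamma))\to K_0(\Cl q(\Gamma))\big)\quad\text{has infinite rank if}\quad 2\leq q<\kappa<p\leq\infty .
\]
In particular, for every $p>2$ there is a torsion-free hyperbolic group for which $K_0(\Cl p(\Gamma))$ is not finitely generated. The map is still not injective for any hyperbolic group which contains one of the above rank one lattices as a quasiconvex subgroup (Theorem~\ref{thm-hyp}). By contrast, Liao and Yu \cite{LY} showed for a large class of groups that the $K$-theory of the Banach algebras of convolution operators on $\ell^p(\Gamma)$ is independent of $p$. We do not decide whether the dependence on $p$ occurs for \emph{every} infinite hyperbolic group with property (T), or for \emph{every} lattice of higher rank.

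The proof has two parts. An isolated point $\pi$ of the unitary dual of $G$ gives a projection in $C^*(G)$, and Green's bimodule \cite{Gre} turns it into a projection $f_\pi$ over $C^*(\Gamma)$. The decay of the coefficients of $\pi$ determines the completions in which $f_\pi$ survives. This transfer from $G$ to $\Gamma$ is well known (see, for example, \cite{MSW}), and the projections $f_\pi$ are relatives of the higher Kazhdan projections of \cite{LNP}.

The main point is to show that the class of $f_\pi$ is not zero. For this we prove that $\pi$ maps the kernel of $C^*(\Gamma)\to C^*_\red(\Gamma)$ into the compact operators (Theorem~\ref{thm-ess}), so that $\pi$ itself defines an index map on the $K$-theory of this kernel. We combine two known ideas. The first is that the vectors of an irreducible representation concentrate, at high frequency, on the nilpotent cone; it goes back to Kashiwara and Vergne \cite{KV} and Howe \cite{How}. The second is the use of an amenable boundary action in the Calkin algebra, as in Skandalis' generalization \cite{Ska} of the theorem of Akemann and Ostrand \cite{AO}. For the spherical complementary series of $\mathrm{SO}(n,1)$, a statement like Theorem~\ref{thm-ess} is implicit in Kasparov's work \cite{Kas}. The isolated representations that we need are provided by a theorem of Vogan \cite{Vog}.

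Here is the plan of the paper. In \S2 we collect some facts on the decay of matrix coefficients and on group $C^*$-algebras. In \S3 we study irreducible representations modulo compact operators. In \S4 we construct the projections $f_\pi$ and show that their classes are linearly independent, and in \S5 we apply this to lattices and to hyperbolic groups.

\section{Preliminaries}

Throughout, $G$ is a connected non-compact Lie group with finite centre and simple Lie algebra $\g$. We fix a maximal compact subgroup $K$ and a minimal parabolic subgroup $P$. Representations of groups are always unitary. We write $\K(\Hi)$ for the compact operators on a Hilbert space $\Hi$, and $\dot T$ for the image of a bounded operator $T$ in the Calkin algebra $\Q(\Hi)$.

\subsection{Decay of matrix coefficients}
A representation $\sigma$ of $G$ is an \emph{$L^p$-representation} if there is a dense subspace $\Hi_0\subseteq\Hi_\sigma$ such that the functions $c_{\xi,\eta}(g)=\langle\sigma(g)\xi,\eta\rangle$ lie in $L^p(G)$ for all $\xi,\eta\in\Hi_0$. We put
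\[
\kappa(\sigma):=\inf\{p\geq2: c_{\xi,\eta}\in L^p(G)\text{ for \emph{all} }\xi,\eta\in\Hi_\sigma\}\in[2,\infty].
\]
Clearly $\kappa(\sigma')\leq\kappa(\sigma)$ if $\sigma'$ is a subrepresentation of $\sigma$. The following facts are due to Cowling \cite{Cow1,Cow2}; for the first one see also \cite{SW}.

\begin{lemma}\label{lem-cowling}
\begin{enumerate}
\item If $\sigma$ is an $L^p$-representation of $G$ with $2\leq p<\infty$, then $\kappa(\sigma)\leq p$.
\item If $\pi$ is a non-trivial irreducible representation of $G$, then $\kappa(\pi)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p'$ be the conjugate exponent and let $1<t<p'$. The Kunze--Stein inequality \cite{Cow1}, interpolated with $L^1*L^1\subseteq L^1$, gives $\|\varphi*\psi\|_{p'}\leq C\|\varphi\|_t\|\psi\|_{p'}$. For $\varphi\in C_c(G)$, $\psi=\varphi^**\varphi$ and a unit vector $\xi\in\Hi_0$ we get
\[
\|\sigma(\varphi)\xi\|^{2m}\leq\langle\sigma(\psi)^m\xi,\xi\rangle\leq (C\|\varphi\|_t)^{2m-2}\,\|\psi\|_{p'}\,\|c_{\xi,\xi}\|_p .
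\]
Letting $m\to\infty$ gives $\|\sigma(\varphi)\|\leq C\|\varphi\|_t$. So all coefficients of $\sigma$ lie in $L^{t'}(G)$, where $t'>p$ is arbitrary. This proves (1). By \cite{Cow2}, the $K$-finite coefficients of a non-trivial irreducible representation lie in $L^p(G)$ for some $p<\infty$. So (2) follows from (1).
\end{proof}

\begin{lemma}\label{lem-res-ind}
Let $\Gamma$ be a cocompact lattice in $G$ and let $2\leq p<\infty$.
\begin{enumerate}
\item If $\pi$ is a representation of $G$ with $\kappa(\pi)<p$, then $\pi|_\Gamma$ is an $\ell^p$-representation.
\item If $\sigma$ is an $\ell^p$-representation of $\Gamma$, then $\kappa(\Ind_\Gamma^G\sigma)\leq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Schur test: a kernel whose absolute value has uniformly bounded integrals over all rows and all columns defines a bounded operator between the $L^p$-spaces. Note that $\sum_\gamma|\varphi(\gamma g)|$ and $\sum_\gamma|\varphi(g\gamma)|$ are bounded functions of $g$ for each $\varphi\in C_c(G)$.

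For (1), the vectors $\pi(\varphi)\xi$ span a dense subspace, and
\[
\langle\pi(\gamma)\pi(\varphi)\xi,\eta\rangle=\int_G\varphi(\gamma^{-1}g)\,c_{\xi,\eta}(g)\,dg .
\]
The kernel $\varphi(\gamma^{-1}g)$ satisfies the Schur test, so this function lies in $\ell^p(\Gamma)$.

For (2), the functions $\zeta_{\varphi,\xi}(x)=\sum_\gamma\varphi(x\gamma)\sigma(\gamma)\xi$ with $\varphi\in C_c(G)$ and $\xi\in\Hi_0$ span a dense subspace of the induced Hilbert space. The coefficient of $\zeta_{\varphi,\xi}$ and $\zeta_{\psi,\eta}$ is
\[
g\mapsto\sum_{\gamma\in\Gamma}k(g,\gamma)\langle\sigma(\gamma)\xi,\eta\rangle,\qquad k(g,\gamma)=\int_G\varphi(g^{-1}x\gamma)\overline{\psi(x)}\,dx .
\]
The kernel $k$ satisfies the Schur test as well. So $\Ind_\Gamma^G\sigma$ is an $L^p$-representation, and Lemma~\ref{lem-cowling} applies.
\end{proof}

\subsection{Group \texorpdfstring{$C^*$}{C*}-algebras}
By a \emph{group $C^*$-algebra} of a discrete group $\Gamma$ we mean a quotient $C^*_\mu(\Gamma)$ of $C^*(\Gamma)$ through which the regular representation factors. We write $J_\mu$ for the kernel of $C^*_\mu(\Gamma)\to C^*_\red(\Gamma)$, and $J$ for the kernel of $C^*(\Gamma)\to C^*_\red(\Gamma)$. Thus $J_\mu$ is the image of $J$.

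\begin{lemma}\label{lem-boundary}
Suppose that $\Gamma$ is a discrete subgroup of $G$ and $Y=G/P$, or that $\Gamma$ is a hyperbolic group and $Y=\partial\Gamma$. Let $A$ be a unital $C^*$-algebra, let $u$ be a homomorphism from $\Gamma$ to the unitary group of $A$, and suppose that there is a unital $*$-homomorphism $C(Y)\to A$ which is equivariant for $\Ad u$. Then $u$ extends to $C^*_\red(\Gamma)$.
\end{lemma}

\begin{proof}
We have $C(Y)\rtimes\Gamma=C(Y)\rtimes_\red\Gamma$. In the first case this is \cite[Corollary 4.3]{QS}, since $P$ is amenable. In the second case it follows from the amenability of the boundary action \cite{Ada} (see \cite[Chapters 4 and 5]{BO}). So the given covariant pair integrates to the reduced crossed product, which contains $C^*_\red(\Gamma)$.
\end{proof}

The Baum--Connes conjecture with trivial coefficients holds for hyperbolic groups by \cite{Laf,MY}. By \cite{Laf} it also holds for cocompact lattices with property (RD) in semisimple Lie groups, and these include all cocompact lattices in $\SL_3(\HH)$ and $E_{6(-26)}$ by \cite{Cha}. We use it in the following way.

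\begin{lemma}\label{lem-BC}
If $\Gamma$ satisfies the Baum--Connes conjecture, then the map $K_0(J_\mu)\to K_0(C^*_\mu(\Gamma))$ is injective for every group $C^*$-algebra $C^*_\mu(\Gamma)$.
\end{lemma}

\begin{proof}
The assembly map factors through $K_*(C^*(\Gamma))$, so $K_1(C^*_\mu(\Gamma))\to K_1(C^*_\red(\Gamma))$ is onto. Hence the boundary map $K_1(C^*_\red(\Gamma))\to K_0(J_\mu)$ is zero.
\end{proof}

\section{Representations which are tempered modulo compact operators}

In this section we construct the index maps which will detect our $K$-theory classes.

\begin{definition}
A representation $\sigma$ of a discrete group $\Gamma$ is \emph{essentially tempered} if $\sigma(J)\subseteq\K(\Hi_\sigma)$, that is, if $\dot\sigma\colon\Gamma\to\Q(\Hi_\sigma)$ extends to $C^*_\red(\Gamma)$.
\end{definition}

If $\sigma$ is essentially tempered and factors through $C^*_\mu(\Gamma)$, then it restricts to a $*$-homomorphism $J_\mu\to\K(\Hi_\sigma)$. We obtain a homomorphism
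\begin{equation}\label{eq-index}
\ind_\sigma\colon K_0(J_\mu)\to\Z\quad\text{with}\quad\ind_\sigma[f]=\rank\sigma(f)
\end{equation}
for all projections $f\in M_N(J_\mu)$.

Let $Z\subseteq\mathbb P(\g)$ be the set of lines spanned by non-zero nilpotent elements of $\g$. It is a compact metrizable $G$-space for the adjoint action.

\begin{proposition}\label{prop-symbol}
Let $\pi$ be an infinite-dimensional irreducible representation of $G$ on $\Hi$. Then there is a unital $*$-homomorphism $\theta\colon C(Z)\to\Q(\Hi)$ such that
\[
\dot\pi(g)\theta(h)\dot\pi(g)^*=\theta(g\cdot h)\quad\text{for all }g\in G,\ h\in C(Z).
\]
\end{proposition}

\begin{proof}
Let $B$ be the Killing form, and give $\g$ the inner product defined by $B$ and the Cartan involution. Choose an orthonormal basis $X_1,\dots,X_d$ which is adapted to the Cartan decomposition. Let $U_m$ be the space of elements of degree at most $m$ in the complex enveloping algebra. We let it act on the smooth vectors $\Hi^\infty$, and we put
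\[
\Delta:=1-\sum_jX_j^2=1-\Omega+2\Omega_K\in U_2 .
\]
Here $\Omega$ is the Casimir element of $\g$, and $\Omega_K$ is minus the sum of the $X_j^2$ with $X_j$ in the Lie algebra of $K$.

\emph{Step 1: orders of operators.} By Harish-Chandra's theorems, the centre of the enveloping algebra acts on $\Hi^\infty$ by scalars, and the $K$-isotypic subspaces $\Hi_\tau$ are finite-dimensional and contained in $\Hi^\infty$. We index the non-zero ones by their highest weights $\tau$. Their algebraic direct sum $\Hi_K$ is dense in the Fr\'echet space $\Hi^\infty$. The element $\Delta$ acts on $\Hi_\tau$ by the scalar
\[
d_\tau^2=1-\pi(\Omega)+2\big(\|\tau+\rho_K\|^2-\|\rho_K\|^2\big),
\]
where $\rho_K$ is the half sum of the positive roots of $K$. We also have
\begin{equation}\label{eq-energy}
\langle\Delta\xi,\xi\rangle=\|\xi\|^2+\sum_j\|X_j\xi\|^2\qquad(\xi\in\Hi_K).
\end{equation}
So we may take $d_\tau\geq1$. It follows that $d_\tau$ is comparable to $1+\|\tau\|$, and that $|d_\tau-d_{\tau'}|$ is bounded whenever $\|\tau-\tau'\|$ is bounded. Let $D$ be the operator on $\Hi_K$ which acts on $\Hi_\tau$ by $d_\tau$.

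For $m\in\Z$, let $\Psi^m$ be the space of linear operators $T$ on $\Hi_K$ for which there is a constant $C$ such that the blocks $T_{\tau'\tau}\colon\Hi_\tau\to\Hi_{\tau'}$ satisfy
\[
\|T_{\tau'\tau}\|\leq Cd_\tau^m,\qquad T_{\tau'\tau}=0\ \text{ if }\|\tau-\tau'\|>C .
\]
The weights lie in a lattice, so the number of non-zero blocks in each row and column of $T$ is bounded. Hence $\Psi^m\Psi^l\subseteq\Psi^{m+l}$, the elements of $\Psi^0$ extend to bounded operators, and those of $\Psi^{-1}$ extend to compact operators. Since $|d_{\tau'}^k-d_\tau^k|=O(d_\tau^{k-1})$ for bounded $\|\tau-\tau'\|$, we also have
\begin{equation}\label{eq-comm}
[D^k,\Psi^m]\subseteq\Psi^{m+k-1}\qquad(k,m\in\Z).
\end{equation}
The space $\g_\C\Hi_\tau$ is a quotient of the $K$-module $\g_\C\otimes\Hi_\tau$, so its highest weights differ from $\tau$ by weights of $\g_\C$. Together with \eqref{eq-energy} this gives $X_j\in\Psi^1$. Hence $U_m$ acts by elements of $\Psi^m$.

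\emph{Step 2: the map $\theta$.} For $u\in U_m$, let $s_m(u)\in\Q(\Hi)$ be the class of $uD^{-m}$. Then $s_m$ vanishes on $U_{m-1}$, and \eqref{eq-comm} shows that
\[
s_{m+l}(uv)=s_m(u)s_l(v)\qquad(u\in U_m,\ v\in U_l).
\]
So the elements $x_j:=s_1(-iX_j)$ commute. They are self-adjoint, because the adjoint of $-iX_jD^{-1}$ is $-iD^{-1}X_j$ and $[D^{-1},X_j]\in\Psi^{-1}$. Moreover, $\sum_jx_j^2=s_2(\Delta)=1$. Using the coordinates $B(X_j,\cdot)$, we regard their joint spectrum as a subset $\Sigma$ of the unit sphere of $\g$.

For $u\in U_m$, let $\hat u$ be its principal symbol of degree $m$. This is a homogeneous polynomial on $\g$, normalized so that the symbol of $-iX$ is $B(X,\cdot)$. Then $\hat\Delta=\|\cdot\|^2$ and
\[
s_m(u)=\hat u(x_1,\dots,x_d).
\]
For $m\geq1$, the invariant polynomial $X\mapsto\tr((\ad X)^m)$ is the symbol of a central element $u\in U_m$, which is obtained by symmetrization. Since $u$ acts by a scalar and $D^{-m}$ is compact, we have $s_m(u)=0$. Thus $\tr((\ad X)^m)=0$ for all $X\in\Sigma$ and all $m\geq1$, and $\Sigma$ consists of nilpotent elements. Composing functions on $Z$ with $\Sigma\to Z$ and applying the functional calculus, we get a unital $*$-homomorphism $\theta\colon C(Z)\to\Q(\Hi)$ with
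\[
\theta(\hat u/\hat\Delta)=s_2(u)\qquad(u\in U_2).
\]

\emph{Step 3: equivariance.} For $u\in U_2$, let $R(u)$ be the bounded extension of $uD^{-2}$. The identity $R(u)\Delta\xi=u\xi$ holds for $\xi\in\Hi_K$, and hence by continuity for all $\xi\in\Hi^\infty$. Fix $g\in G$ and write $u^g=\Ad(g)u$, so that $\pi(g)u\pi(g)^*=u^g$ on $\Hi^\infty$. For $\xi\in\Hi^\infty$ we get
\begin{align*}
\pi(g)R(u)\pi(g)^*R(\Delta^g)\Delta\xi&=\pi(g)R(u)\pi(g)^*\Delta^g\xi=\pi(g)R(u)\Delta\pi(g)^*\xi\\
&=u^g\xi=R(u^g)\Delta\xi .
\end{align*}
Since $\Delta\Hi^\infty\supseteq\Hi_K$ is dense, we conclude that $\pi(g)R(u)\pi(g)^*R(\Delta^g)=R(u^g)$. In the Calkin algebra this reads
\[
\dot\pi(g)\,\theta(\hat u/\hat\Delta)\,\dot\pi(g)^*\;\theta(\widehat{\Delta^g}/\hat\Delta)=\theta(\widehat{u^g}/\hat\Delta).
\]
The function $\widehat{\Delta^g}/\hat\Delta$ is strictly positive, and $\widehat{u^g}/\widehat{\Delta^g}=g\cdot(\hat u/\hat\Delta)$. So the required formula holds for all $h=\hat u/\hat\Delta$ with $u\in U_2$. These functions separate the points of $Z$, and hence they generate $C(Z)$ as a unital $C^*$-algebra.
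\end{proof}

To apply Lemma~\ref{lem-boundary} we have to pass from $Z$ to $G/P$. This is the only place where the type of $G$ matters.

\begin{lemma}\label{lem-flag}
If $G$ has real rank one, or if its restricted root system is of type $A_2$, then there is a $G$-equivariant Borel map $\beta\colon Z\to G/P$. In real rank one it is continuous.
\end{lemma}

\begin{proof}
We identify $G/P$ with the set of minimal parabolic subalgebras of $\g$. A non-zero nilpotent element $X$ belongs to an $\mathfrak{sl}_2$-triple $(X,H,X')$. The sum $\mathfrak p_X$ of the eigenspaces of $\ad H$ with non-negative eigenvalues is the Jacobson--Morozov parabolic subalgebra. It depends only on the line $\R X$, and $X$ lies in its nilradical (see \cite[Chapters 3 and 9]{CM}).

We claim that $\mathfrak p_X$ is minimal. After a conjugation, $H\neq0$ lies in the closed positive Weyl chamber of a maximal split torus. We have to show that it lies in the open chamber. In rank one this is clear. In general $H$ is conjugate to $-H$, so it is fixed by the opposition involution of the chamber. In type $A_2$ this involution exchanges the two simple roots. So they take the same non-zero value on $H$, and the claim follows.

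The map $\beta(\R X):=\mathfrak p_X$ is equivariant. There are only finitely many nilpotent orbits, so its graph is a finite union of $G$-orbits and hence $\sigma$-compact. Thus preimages of closed sets are $\sigma$-compact, and $\beta$ is Borel. In rank one, distinct minimal parabolic subalgebras are opposite, so their nilradicals intersect trivially. The graph of $\beta$ is then the closed set of pairs $(z,\mathfrak p)$ with $z$ contained in the nilradical of $\mathfrak p$. By compactness, $\beta$ is continuous.
\end{proof}

\begin{theorem}\label{thm-ess}
Suppose that $G$ has real rank one or restricted root system of type $A_2$, and let $\Gamma$ be a discrete subgroup of $G$. Then $\pi|_\Gamma$ is essentially tempered for every irreducible representation $\pi$ of $G$.
\end{theorem}

\begin{proof}
We may assume that $\Hi_\pi$ is infinite-dimensional. Represent $\Q(\Hi_\pi)$ faithfully and unitally on a Hilbert space. Then the map $\theta$ of Proposition~\ref{prop-symbol} is given by a spectral measure on $Z$, so it extends to the bounded Borel functions on $Z$. By the uniqueness of the spectral measure, the extension is again equivariant. Thus $h\mapsto\theta(h\circ\beta)$ is a unital representation of $C(G/P)$ which is equivariant for $\Ad\dot\pi|_\Gamma$. Now apply Lemma~\ref{lem-boundary}.
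\end{proof}

\section{Projections associated to isolated representations}

Throughout this section, $\Gamma$ is a cocompact lattice in $G$. If $\pi$ is an irreducible representation of $G$, we write $m(\pi,\sigma)\in\{0,1,\dots,\infty\}$ for its multiplicity in a representation $\sigma$ of $G$.

\begin{proposition}\label{prop-proj}
Let $\pi$ be an isolated point of the unitary dual $\widehat G$. Then there is a projection $f_\pi$ in some matrix algebra over $C^*(\Gamma)$ such that
\[
\rank\sigma(f_\pi)=m(\pi,\Ind_\Gamma^G\sigma)
\]
for every representation $\sigma$ of $\Gamma$. Its image over $\Cl q(\Gamma)$ is zero whenever $2\leq q<\kappa(\pi)$.
\end{proposition}

\begin{proof}
The open set $\{\pi\}$ is the spectrum of an ideal of $C^*(G)$. Since $C^*(G)$ is liminal, $\pi$ maps this ideal isomorphically onto $\K(\Hi_\pi)$. Let $e$ be a minimal projection in it. Then $\rank\sigma'(e)=m(\pi,\sigma')$ for every representation $\sigma'$ of $G$.

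Let $\mathcal X$ be Green's imprimitivity bimodule between $C(G/\Gamma)\rtimes G$ and $C^*(\Gamma)$ (see \cite{Gre}). For each representation $\sigma$ of $\Gamma$, the representation of $G$ on $\mathcal X\otimes_\sigma\Hi_\sigma$ is $\Ind_\Gamma^G\sigma$. As $G/\Gamma$ is compact, the inclusion of the constant functions gives a $*$-homomorphism
\[
C^*(G)\to C(G/\Gamma)\rtimes G\cong\K(\mathcal X).
\]
So $e\mathcal X$ is a Hilbert module over the unital algebra $C^*(\Gamma)$ whose identity operator is compact. It is therefore isomorphic to $f_\pi C^*(\Gamma)^N$ for some $N$ and some projection $f_\pi\in M_N(C^*(\Gamma))$. Tensoring with $\Hi_\sigma$ identifies the range of $(\Ind_\Gamma^G\sigma)(e)$ with that of $\sigma(f_\pi)$. This proves the formula.

If $\sigma$ is an $\ell^q$-representation and $q<\kappa(\pi)$, then $\kappa(\Ind_\Gamma^G\sigma)<\kappa(\pi)$ by Lemma~\ref{lem-res-ind}. So $\pi$ is not contained in $\Ind_\Gamma^G\sigma$, and $\sigma(f_\pi)=0$. The $\ell^q$-representations form a faithful family for $\Cl q(\Gamma)$, which gives the last assertion.
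\end{proof}

The next lemma shows that the restrictions of representations of $G$ pair with these projections in a triangular way.

\begin{lemma}\label{lem-triangular}
Let $\pi$ and $\pi'$ be irreducible representations of $G$ with $2<\kappa(\pi)\leq\kappa(\pi')<\infty$. Then $m(\pi',\Ind_\Gamma^G(\pi|_\Gamma))$ is $1$ if $\pi'\cong\pi$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Since $\Gamma$ is cocompact, $L^2(G/\Gamma)$ is the direct sum of the constants and of non-trivial irreducible representations $\tau_i$. Hence
\[
\Ind_\Gamma^G(\pi|_\Gamma)\cong\pi\otimes L^2(G/\Gamma)\cong\pi\oplus\bigoplus_i\pi\otimes\tau_i .
\]
Fix $i$. By Lemma~\ref{lem-cowling}(2) there is a finite $b>\kappa(\tau_i)$. Choose $a>\kappa(\pi)$ so close to $\kappa(\pi)$ that the number $c$ with $1/c=1/a+1/b$ is smaller than $\kappa(\pi)$. By H\"older's inequality, the coefficients of elementary tensors in $\pi\otimes\tau_i$ lie in $L^c(G)$. They are also bounded, so Lemma~\ref{lem-cowling}(1) gives
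\[
\kappa(\pi\otimes\tau_i)\leq\max\{c,2\}<\kappa(\pi)\leq\kappa(\pi').
\]
Thus $\pi'$ is not contained in any $\pi\otimes\tau_i$.
\end{proof}

\begin{theorem}\label{thm-independent}
Suppose that $G$ has real rank one or restricted root system of type $A_2$, and let $C^*_\mu(\Gamma)$ be a group $C^*$-algebra of $\Gamma$. Let $\mathcal S$ be a set of isolated points $\pi\in\widehat G$ such that $2<\kappa(\pi)<\infty$ and $\pi|_\Gamma$ factors through $C^*_\mu(\Gamma)$. Then the images $f_\pi^\mu$ of the projections $f_\pi$, $\pi\in\mathcal S$, have entries in $J_\mu$, and their classes are linearly independent in $K_0(J_\mu)$.

In particular, if $\mathcal S$ is not empty, then $C^*_\mu(\Gamma)\to C^*_\red(\Gamma)$ does not induce an isomorphism on $K$-theory. If $\Gamma$ satisfies the Baum--Connes conjecture, then the classes $[f_\pi^\mu]$ are linearly independent in $K_0(C^*_\mu(\Gamma))$.
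\end{theorem}

\begin{proof}
The case $q=2$ of Proposition~\ref{prop-proj} shows that $f_\pi^\mu$ has entries in $J_\mu$. By Theorem~\ref{thm-ess}, each $\pi\in\mathcal S$ defines an index map \eqref{eq-index} on $K_0(J_\mu)$, and
\[
\ind_{\pi|_\Gamma}[f^\mu_{\pi'}]=\rank\pi(f_{\pi'})=m(\pi',\Ind_\Gamma^G(\pi|_\Gamma))\qquad(\pi,\pi'\in\mathcal S).
\]
Suppose that $\sum_{i=1}^kn_i[f^\mu_{\pi_i}]=0$ with distinct $\pi_i\in\mathcal S$ and non-zero integers $n_i$. We may assume that $\kappa(\pi_1)\leq\kappa(\pi_i)$ for all $i$. Applying $\ind_{\pi_1|_\Gamma}$ and Lemma~\ref{lem-triangular}, we get $n_1=0$, a contradiction. The remaining assertions follow from the six-term exact sequence and from Lemma~\ref{lem-BC}.
\end{proof}

\section{The \texorpdfstring{$K$-theory of the $\ell^p$-completions}{K-theory of the lp-completions}}

\subsection{Cocompact lattices}
It remains to find isolated representations and to compute their exponents. We use the modules $A_{\mathfrak q}(\lambda)$ of Vogan and Zuckerman \cite{VZ}. Let $G$ be linear, and let $\mathfrak q=\mathfrak l+\mathfrak u$ be a parabolic subalgebra of $\g_\C$ which is stable under the Cartan involution and whose Levi subgroup $L$ is the centralizer of a torus in $K$. Let $\Pi$ be a system of simple roots for a maximally compact Cartan subalgebra of $\mathfrak l$, compatible with the involution and such that the roots in $\mathfrak u$ are positive. Let $\lambda$ be a unitary character of $L$ whose differential is the highest weight of a finite-dimensional $G$-module. Then $A_{\mathfrak q}(\lambda)$ is an irreducible unitary representation with the same infinitesimal character as that module.

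Assume that $L$ is locally the product of a compact torus and a non-compact simple group of the same real rank as $G$. We need the following three results.

\begin{enumerate}
\item[(a)] Suppose that the simple factor of $L$ is not locally isomorphic to any $\mathrm{SO}(m,1)$ or $\mathrm{SU}(m,1)$, and that no non-compact imaginary root in $\Pi$ is orthogonal to all the simple roots of $\mathfrak l$. Then $A_{\mathfrak q}(\lambda)$ is isolated in $\widehat G$. This is a special case of \cite[Theorem A.10]{Vog}; see also \cite[\S1]{Ber} for $\lambda=0$.
\item[(b)] Let $A\subseteq L$ be a maximal split torus. Then $A_{\mathfrak q}(\lambda)$ is the Langlands quotient of a principal series representation whose parameter on $A$ is the half sum $\rho_L$ of the positive restricted roots of $L$, counted with multiplicity \cite[Theorem 6.16]{VZ}.
\item[(c)] Suppose that the parameter of a principal series representation is $t\rho_G$ with $0<t<1$. Then the $K$-finite coefficients of its Langlands quotient all lie in $L^p(G)$ if and only if $p>2/(1-t)$ \cite[Theorem 8.48 and Proposition 8.61]{Kna}.
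\end{enumerate}

We consider the following groups. In the first row, $n\geq3$ and $1\leq j\leq n-2$.
\begin{equation}\label{eq-table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|c|c}
G&L\text{ (locally)}&t&\kappa=2/(1-t)\\\hline
\Sp(n,1)&\Sp(n-j,1)\times\T^j&\frac{2(n-j)+1}{2n+1}&(2n+1)/j\\
F_{4(-20)}&\Sp(2,1)\times\T&5/11&11/3\\
\SL_3(\HH)&\SL_3(\C)\times\T&1/2&4\\
E_{6(-26)}&\SL_3(\HH)\times\T&1/2&4
\end{array}
\end{equation}
The first two groups $G$ have real rank one, and the last two have restricted root system $A_2$.

\begin{proposition}\label{prop-isolated}
For each pair $(G,\kappa)$ in \eqref{eq-table} there are infinitely many isolated points $\pi\in\widehat G$ with $\kappa(\pi)=\kappa$.
\end{proposition}

\begin{proof}
In each case $L$ is the centralizer of a torus in $K$. In $\Sp(n,1)$ we take the diagonal torus of $\Sp(j)\subseteq\Sp(n)$, and in $\SL_3(\HH)$ the scalar matrices $e^{is}1$. In the exceptional groups we take a circle in the factor $\Sp(1)$ of the symmetric subgroups $\Sp(2,1)\cdot\Sp(1)$ and $\SL_3(\HH)\cdot\Sp(1)$. Choose $\mathfrak q$ with Levi subgroup $L$. For $m\geq0$, let $\lambda_m$ be the $m$-th power of the character of $L$ on the top exterior power of $\mathfrak u$. It is unitary because $L$ is connected with compact centre, and its differential is a dominant element of the root lattice. The representations $\pi_m:=A_{\mathfrak q}(\lambda_m)$ have distinct infinitesimal characters.

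We check the hypotheses of (a). The condition on the simple factor of $L$ holds by inspection; for $\Sp(n,1)$ it uses $n-j\geq2$. In the last three rows, the Dynkin diagram of $\mathfrak l$ is obtained from that of $\g_\C$ by removing a single node. As the latter diagram is connected, no root in $\Pi$ is orthogonal to all the simple roots of $\mathfrak l$. For $\Sp(n,1)$ we may take the removed nodes to be $\varepsilon_i-\varepsilon_{i+1}$, $1\leq i\leq j$, where $\varepsilon_1,\dots,\varepsilon_j$ are the coordinates on $\T^j$. Those with $i<j$ are roots of $\Sp(j)$, hence compact, and the last one is adjacent to the diagram of $\mathfrak l$. So every $\pi_m$ is isolated.

If $\alpha$ is the short restricted root, the half sum of the positive restricted roots is $(2k+1)\alpha$ for $\Sp(k,1)$ and $11\alpha$ for $F_{4(-20)}$. The restricted roots of $\SL_3(\C)$, $\SL_3(\HH)$ and $E_{6(-26)}$ have multiplicities $2$, $4$ and $8$. So $\rho_L=t\rho_G$ with $t$ as in \eqref{eq-table}. Now (b), (c) and Lemma~\ref{lem-cowling}(1) give $\kappa(\pi_m)=2/(1-t)$.
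\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $(G,\kappa)$ be one of the pairs in \eqref{eq-table}, let $\Gamma$ be a cocompact lattice in $G$, and let $2\leq q<\kappa<p\leq\infty$. Then the kernel of
\[
K_0(\Cl p(\Gamma))\to K_0(\Cl q(\Gamma))
\]
contains a free abelian group of infinite rank. The same is true if $\Cl p(\Gamma)$ is replaced by any group $C^*$-algebra through which $C^*(\Gamma)\to\Cl p(\Gamma)$ factors. In particular, $K_0(\Cl p(\Gamma))$ is not finitely generated, whereas $K_0(C^*_\red(\Gamma))$ is.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the infinite set of representations given by Proposition~\ref{prop-isolated}. By Lemma~\ref{lem-res-ind}, their restrictions to $\Gamma$ factor through $\Cl p(\Gamma)$, and hence through any larger group $C^*$-algebra $C^*_\mu(\Gamma)$. As recalled in \S2, $\Gamma$ satisfies the Baum--Connes conjecture. So Theorem~\ref{thm-independent} shows that the classes $[f_\pi^\mu]$, $\pi\in\mathcal S$, are linearly independent in $K_0(C^*_\mu(\Gamma))$. They map to zero in $K_0(\Cl q(\Gamma))$ by Proposition~\ref{prop-proj}. Finally, $K_0(C^*_\red(\Gamma))\cong K_0^\Gamma(G/K)$ is finitely generated because $G/K$ is a finite proper $\Gamma$-CW-complex.
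\end{proof}

\begin{corollary}
For every $p>2$ there is a torsion-free hyperbolic group $\Gamma$ with property \textup{(T)} such that $K_0(\Cl p(\Gamma))\to K_0(C^*_\red(\Gamma))$ has a kernel of infinite rank.
\end{corollary}

\begin{proof}
For $j=n-2$ we have $\kappa=2+5/(n-2)$. Choose $n$ with $\kappa<p$, and take a torsion-free cocompact lattice in $\Sp(n,1)$.
\end{proof}

The theorem also gives information about the full group $C^*$-algebra. The Kazhdan projections of finite-dimensional representations of $\Gamma$, or of infinite subgroups with property (T), vanish in $\Cl p(\Gamma)$ for all $p<\infty$, since the coefficients of an $\ell^p$-representation tend to zero at infinity. So the following corollary shows that they do not account for the failure of surjectivity of the maximal assembly map.

\begin{corollary}
Let $\Gamma$ be as in Theorem~\ref{thm-main}. Let $N\subseteq K_0(C^*(\Gamma))$ be the subgroup generated by the image of the maximal assembly map and by the classes of all projections which vanish over $\Cl p(\Gamma)$ for every $p<\infty$. Then $K_0(C^*(\Gamma))/N$ has infinite rank.
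\end{corollary}

\begin{proof}
Fix a finite $p>\kappa$ and suppose that $x=\sum_in_i[f_{\pi_i}]\in N$, with distinct $\pi_i\in\mathcal S$. Then the image of $x$ in $K_0(\Cl p(\Gamma))$ is the image of some $y\in K_0^\Gamma(G/K)$ under the assembly map. Since $x$ vanishes in $K_0(C^*_\red(\Gamma))$ and the reduced assembly map is injective, $y=0$. So $x$ vanishes in $K_0(\Cl p(\Gamma))$, and all $n_i$ are zero by the proof of Theorem~\ref{thm-main}.
\end{proof}

\subsection{Hyperbolic groups}
The dependence on $p$ is not confined to lattices. It passes from the rank one lattices above to all hyperbolic groups which contain them without distortion.

\begin{theorem}\label{thm-hyp}
Let $(G,\kappa)$ be a pair from one of the first two rows of \eqref{eq-table}. Let $\Gamma$ be a hyperbolic group with a quasiconvex subgroup $\Lambda$ which is isomorphic to a cocompact lattice in $G$. If $2\leq q<\kappa<p\leq\infty$, then the kernel of $K_0(\Cl p(\Gamma))\to K_0(\Cl q(\Gamma))$ contains an element of infinite order.
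\end{theorem}

\begin{proof}
Choose an isolated point $\pi\in\widehat G$ with $\kappa(\pi)=\kappa$, and put $\sigma:=\Ind_\Lambda^\Gamma(\pi|_\Lambda)$. Let $T$ be a set of representatives for $\Gamma/\Lambda$. Then $\Hi_\sigma=\bigoplus_{t\in T}\Hi_\pi$, and if $\gamma t=t'\lambda$ with $t,t'\in T$ and $\lambda\in\Lambda$, then $\sigma(\gamma)$ maps the $t$-th summand to the $t'$-th summand by $\pi(\lambda)$. Since $\pi|_\Lambda$ is an $\ell^p$-representation, so is $\sigma$.

We claim that $\sigma$ is essentially tempered. We have $G/P=\partial\Lambda\subseteq\partial\Gamma$. By Proposition~\ref{prop-symbol} and Lemma~\ref{lem-flag}, there is a $\Lambda$-equivariant unital $*$-homomorphism $\theta_0\colon C(\partial\Lambda)\to\Q(\Hi_\pi)$. For $h\in C(\partial\Gamma)$ and $t\in T$, define $h_t\in C(\partial\Lambda)$ by $h_t(y)=h(ty)$. A geodesic joining two points of $t\partial\Lambda$ stays within a fixed distance of $t\Lambda$, and the distance from $1$ to $t\Lambda$ tends to infinity as $t$ leaves the finite subsets of $T$. So the visual diameters of the sets $t\partial\Lambda$ tend to zero, and so do the oscillations of the functions $h_t$.

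Fix $y_0\in\partial\Lambda$. By a \emph{lift} of $h$ we mean a family $(F_t)_{t\in T}$ of bounded operators on $\Hi_\pi$ such that
\[
\dot F_t=\theta_0(h_t)\quad\text{and}\quad\|F_t-h_t(y_0)1\|\to0\ \text{ as }t\to\infty .
\]
Lifts exist, since $\|\theta_0(h_t)-h_t(y_0)1\|\to0$. The difference of two lifts of $h$ is a family of compact operators tending to zero in norm. Sums, products and adjoints of lifts are again lifts. So the class of $\bigoplus_tF_t$ defines a unital $*$-homomorphism $C(\partial\Gamma)\to\Q(\Hi_\sigma)$. If $\gamma t=t'\lambda$, then $\lambda\cdot h_t=(\gamma\cdot h)_{t'}$, and $|h_t(y_0)-(\gamma\cdot h)_{t'}(y_0)|$ is at most the oscillation of $h_t$. Hence the operators $F'_{t'}=\pi(\lambda)F_t\pi(\lambda)^*$ form a lift of $\gamma\cdot h$. This shows that the homomorphism is $\Gamma$-equivariant, and the claim follows from Lemma~\ref{lem-boundary}.

Now regard the projection $f_\pi$ over $C^*(\Lambda)$ as a projection over $C^*(\Gamma)$, and let $f$ be its image over $\Cl p(\Gamma)$. An $\ell^q$-representation of $\Gamma$ restricts to one of $\Lambda$. So $f$ vanishes over $\Cl q(\Gamma)$ by Proposition~\ref{prop-proj}, and in particular its entries lie in $J_{\ell^p}$. As $\sigma|_\Lambda$ contains $\pi|_\Lambda$, we have
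\[
\ind_\sigma[f]=\rank\sigma(f_\pi)\geq\rank\pi(f_\pi)=1
\]
by Proposition~\ref{prop-proj} and Lemma~\ref{lem-triangular}. Thus $[f]$ has infinite order in $K_0(J_{\ell^p})$, and hence in $K_0(\Cl p(\Gamma))$ by Lemma~\ref{lem-BC}.
\end{proof}

\begin{remark}
Given any hyperbolic group $\Gamma_0$ and any $p>2$, there is a hyperbolic group $\Gamma\supseteq\Gamma_0$ with property (T) for which $K_0(\Cl p(\Gamma))\to K_0(C^*_\red(\Gamma))$ is not injective. Indeed, let $\Lambda$ be a cocompact lattice in $\Sp(n,1)$ with $n$ large. By \cite[Theorem 1.1]{AMO}, the free product $\Gamma_0*\Lambda$ embeds into a quotient $\Gamma$ of $\Lambda$ which is hyperbolic relative to it. Then $\Gamma$ is hyperbolic, it has property (T), and the free factor $\Lambda$ is quasiconvex in it. So Theorem~\ref{thm-hyp} applies.
\end{remark}

Our methods leave the following problems open.

\begin{question}
(1) Does the $K$-theory of $\Cl p(\Gamma)$ depend on $p<\infty$ for every infinite hyperbolic group with property (T), and for every lattice in a simple Lie group of higher rank? Proposition~\ref{prop-symbol} holds for all $G$, but Lemma~\ref{lem-flag} fails as soon as a point of $Z$ has a non-amenable stabilizer. We also need a non-trivial non-tempered isolated representation and a cocompact lattice. In particular, we cannot treat $\SL_3(\Z)$.
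\\
(2) Let $\Gamma$ be as in Theorem~\ref{thm-main}. Does $\Cl p(\Gamma)\to C^*_\red(\Gamma)$ induce an isomorphism on $K$-theory when $p$ is sufficiently close to $2$?
\end{question}

\end{document}
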